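\documentclass[pre,aps,onecolumn,amsmath,amssymb]{revtex4-1}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newenvironment{proof}[1][Proof]{\noindent\textbf{#1.} }{\ \rule{0.5em}{0.5em}\medskip}
\newcommand{\tr}{\mathrm{Tr}}
\newcommand{\av}[1]{\langle #1\rangle}
\newcommand{\eps}{\epsilon}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cL}{\mathcal{L}}

\begin{document}

\title{Exact mean entanglement of diagonal unitary gates and phase-random states}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
The mean Schmidt strength of a random diagonal gate on an $N\times M$ system, or equivalently the mean entanglement entropy of a phase-random state, is determined for all $N\le M$. It equals a term of Page's type plus an absolutely convergent series of explicit rational functions of the dimensions. We prove that the same series is an asymptotic expansion to every order in $1/M$, uniformly in $N\le M$. For $N=M$ it gives
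$\log N-\frac12+\frac1{3N}+\frac1{10N^2}+\frac4{105N^3}+O(N^{-4})$.
Hence the closed formula proposed by Lakshminarayan, Pucha\l{}a and \.Zyczkowski is not exact: it falls short by $1/(60N^2)+O(N^{-3})$. No continuation of moments is used. The uniform estimate comes from an integral representation valid for matrices with independent, identically distributed rows, which reduces to Page's formula in the Gaussian case.
\end{abstract}

\maketitle

\section{Introduction}

The usual benchmark for the entanglement of a complex quantum system is its average over Haar random pure states. For subsystems of dimensions $N\le M$ the mean von Neumann entropy is
\begin{equation}
\av S_{\rm Haar}=\psi_0(NM+1)-\psi_0(M+1)-\frac{N-1}{2M},
\label{page}
\end{equation}
where $\psi_0$ is the digamma function. This was conjectured by Page \cite{Page} and proved in \cite{FK,SR,Sen}. Exact averages are now also available for the Bures--Hall ensemble \cite{Wei} and for fermionic Gaussian states \cite{BHK}. In these cases a large invariance group provides the joint density of the eigenvalues.

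Phase-random states \cite{NTM} have no such invariance. We consider those whose amplitudes in a product basis have equal moduli and independent uniform phases. Their entanglement coincides with the Schmidt strength \cite{Za,Ni} of a random diagonal gate. Lakshminarayan, Pucha\l{}a and \.Zyczkowski \cite{LPZ} related both quantities to the unimodular ensemble of random matrices. They derived four moments for $N=M$, conjectured the others from the Borel triangle, and continued them in the exponent to obtain
\begin{equation}
S_{\rm LPZ}=\log N-(N-1)-(N-1)^2\log\frac{N-1}{N}
=\log N-\frac12+\frac1{3N}+\frac1{12N^2}+\frac1{30N^3}+\cdots .
\label{lpz}
\end{equation}
This is correct for $N=2$, and it was proposed as the exact mean entropy for every $N$.

Garza Vargas \cite{GV} later expressed the integer moments through an enumeration of graphs and found that the moment conjecture fails at the sixth order. This removes the derivation of (\ref{lpz}), but it does not evaluate the entropy or decide whether (\ref{lpz}) holds. General results on non-Gaussian covariance matrices give the first correction to the Marchenko--Pastur average of a sufficiently smooth function \cite{NY}. For $N=M$, however, the spectrum reaches the origin, where $x\log x$ is singular. Moreover, the error in (\ref{lpz}) turns out to lie beyond the first correction.

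In this work we find the mean entropy for all $N\le M$, together with its expansion to all orders. Section II contains the main theorem, and the first terms of the series are evaluated in Sec.~III. The series is derived in Sec.~IV. An integral representation is obtained in Sec.~V and applied to large dimensions in Sec.~VI. Concluding remarks follow in Sec.~VII, and two estimates are proved in the appendices.

\section{Diagonal gates and the unimodular ensemble}

Let $1\le N\le M$, and let $A$ be an $N\times M$ matrix with independent entries uniform on the unit circle. It defines the diagonal gate $U=\sum_{jk}A_{jk}|j\rangle\langle j|\otimes|k\rangle\langle k|$ and the state $(NM)^{-1/2}\sum_{jk}A_{jk}|jk\rangle$. As observed in \cite{LPZ}, the normalized Schmidt coefficients of both are the eigenvalues of $\rho=AA^\dagger/(NM)$. Their entropy is
\begin{equation}
S=-\tr\rho\log\rho=\log(NM)-\frac{\Phi(A)}{NM},\qquad
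\Phi(Z)=\tr\, ZZ^\dagger\log ZZ^\dagger .
\label{Phi}
\end{equation}
Angular brackets denote averages, and throughout we write
\[
c=\frac{N-1}{M},\qquad \eps=\frac1M,\qquad \alpha=M-N .
\]

Let $x_1,\dots,x_N$ be the eigenvalues of $ZZ^\dagger$, for an arbitrary $N\times M$ matrix $Z$. Denote by $u_{n,r}$ the sum of all monomials of degree $n$ that involve exactly $r$ of the $x_i$, so that
\begin{equation}
\prod_{i=1}^N\Big(1+y\,\frac{x_i}{1-x_i}\Big)=1+\sum_{n\ge r\ge1}y^r u_{n,r}.
\label{unr}
\end{equation}
For instance $u_{n,1}=\tr(ZZ^\dagger)^n$. Each $u_{n,r}$ is a polynomial in the entries of $Z$ and their conjugates. On such polynomials define a linear functional by
\begin{equation}
\cE\Big[\prod_{jk}Z_{jk}^{a_{jk}}\bar Z_{jk}^{b_{jk}}\Big]=\prod_{jk}\delta_{a_{jk}b_{jk}}\,m_{a_{jk}},
\qquad m_a=\sum_{i=0}^a(-1)^i\,i!\binom ai^2 .
\label{E}
\end{equation}
The sequence $m_0,m_1,\dots$ begins $1,0,-1,4,-15,56$. For $n\ge2$ put
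\begin{align}
T_n&=\sum_{r=1}^{\min(n,N)}(-1)^{n+r}\,w_{n,r}B_{n,r},\qquad
B_{n,r}=\frac{\cE[u_{n,r}]}{NM},\label{Tn}\\
w_{n,r}&=\frac{(n+r-3)!\,(M-r)!}{(n+1)!\,(M+n-1)!}\,
\big[2(M-r+1)+(n+r-2)(M-N+1)\big].\label{w}
\end{align}

\begin{theorem}\label{main}
Let $S_0=\log(NM)-\psi_0(M+1)-\frac{N-1}{2M}$.

a) For all $1\le N\le M$,
\begin{equation}
\av S=S_0+\sum_{n=2}^\infty T_n ,
\label{series}
\end{equation}
and the series converges absolutely.

b) For every $K\ge1$ there is a constant $C_K$ such that, for all $1\le N\le M$,
\begin{equation}
\Big|\av S-S_0-\sum_{n=2}^{2K}T_n\Big|\le\frac{C_K}{M^{K+1}} .
\label{uniform}
\end{equation}
\end{theorem}

\begin{corollary}\label{cor}
Uniformly in $1\le N\le M$,
\begin{equation}
\av S=\log N-\frac c2-\frac{c}{6M}-\frac{c(7-3c)}{60M^2}-\frac{c(75-124c+40c^2)}{420M^3}+O(M^{-4}).
\label{rect}
\end{equation}
In particular, for $N=M$,
\begin{equation}
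\av S=\log N-\frac12+\frac1{3N}+\frac1{10N^2}+\frac4{105N^3}+O(N^{-4})
=S_{\rm LPZ}+\frac1{60N^2}+\frac1{210N^3}+O(N^{-4}).
\label{square}
\end{equation}
Thus (\ref{lpz}) can be exact for at most finitely many $N$.
\end{corollary}

\section{Lower order terms of the series}

\subsection{The order of a general term}

By (\ref{E}), only monomials $\prod|Z_{jk}|^{2a_{jk}}$ with no $a_{jk}$ equal to one contribute to $B_{n,r}$. We regard the occupied cells $(j,k)$ as the edges of a bipartite graph on the occupied rows and columns.

\begin{lemma}\label{order}
The quantity $B_{n,r}$ is a polynomial in $N,M$ of total degree at most $\lfloor n/2\rfloor+r-2$. Consequently, for $M>n$, the term $T_n$ equals $\eps^{\lceil n/2\rceil}$ times a polynomial in $c,\eps$ with rational coefficients, divided by a product of factors $1+i\eps$ with integer $i$.
\end{lemma}

\begin{proof}
A contributing graph has at most $\lfloor n/2\rfloor$ edges. To find the coefficient of its monomial, set all other entries of $Z$ to zero. The product (\ref{unr}) then factorizes over the connected components, and the nonconstant part of each factor is divisible by $y$. A graph appearing in $u_{n,r}$ therefore has at most $r$ components, and hence at most $\lfloor n/2\rfloor+r$ vertices.

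It follows that $\cE[u_{n,r}]$ is a fixed integer combination of $\binom Ni\binom Mj$ with $i,j\ge1$ and $i+j\le\lfloor n/2\rfloor+r$. This proves the first claim. Since $u_{n,r}=0$ for $r>N$, the sum (\ref{Tn}) may be extended to all $r\le n$ when $M>n$. Finally, $w_{n,r}$ carries the factor $\eps^{n+r-2}$.
\end{proof}

\subsection{The terms $T_2$, $T_3$ and $T_4$}

Write $\nu=N-1$ and $\mu=M-1$. For $n=2,3$ a single cell is occupied, so $B_{2,1}=-1$, $B_{3,1}=4$, and the terms with $r>1$ vanish.

For $n=4$ there may also be two cells with exponents $(2,2)$. There are $NM(\nu+\mu)/2$ pairs in a common line. For such a pair the only nonzero eigenvalue is the sum of the two squared moduli, so the coefficient in $u_{4,1}$ is $6$. The other $NM\nu\mu/2$ pairs have coefficient $1$ in $u_{4,2}$. Thus $B_{4,1}=-15+3(\nu+\mu)$ and $B_{4,2}=\nu\mu/2$, which gives
\begin{equation}
T_2=\frac{(3-c)\,\eps}{6(1+\eps)},\qquad
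T_3=\frac{(2-c)\,\eps^2}{3(1+\eps)(1+2\eps)},\qquad
T_4=\frac{\big[c^2+c-5+(30-19c)\eps\big]\,\eps^2}{20(1+\eps)(1+2\eps)(1+3\eps)} .
\label{T234}
\end{equation}

\subsection{The terms $T_5$ and $T_6$}

The same count with exponents $(3,2)$ gives $B_{5,1}=56-40(\nu+\mu)$ and $B_{5,2}=-4\nu\mu$.

For $n=6$ we need only the terms of top degree. By the proof of Lemma~\ref{order}, they come from three cells with exponents $(2,2,2)$ that form exactly $r$ components. Each such monomial has weight $m_2^3=-1$. The possibilities are as follows.
\begin{center}
\begin{tabular}{l|c|c|c}
cells & \ $r$\ \ & \ number$/NM$, top degree\ \ & \ coefficient in $u_{6,r}$\\ \hline
three in a line & 1 & $(\nu^2+\mu^2)/6$ & 90\\
three corners of a rectangle & 1 & $\nu\mu$ & 27\\
two in a line, one isolated & 2 & $\nu\mu(\nu+\mu)/2$ & 6\\
three isolated & 3 & $\nu^2\mu^2/6$ & 1
\end{tabular}
\end{center}
To obtain the entry $27$, call the squared moduli $x,y,z$, with $y$ at the middle corner. The two eigenvalues have sum $e_1=x+y+z$ and product $e_2=xz$. The coefficient of $x^2y^2z^2$ in $u_{6,1}=e_1^6-6e_1^4e_2+9e_1^2e_2^2-2e_2^3$ is $90-72+9$.

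Up to $O(\eps^4)$ we find
\begin{align}
T_5&=\eps^3\Big[-\frac{2(3-2c)(1+c)}3+\frac{2c(7-5c)}{15}\Big]=\eps^3\,\frac{-30+4c+10c^2}{15},\label{T5}\\
T_6&=\eps^3\Big[\frac{(7-5c)(15+27c+15c^2)}{210}-\frac{c(4-3c)(1+c)}7+\frac{c^2(9-7c)}{42}\Big]
=\eps^3\,\frac{105-6c-15c^2-20c^3}{210}.\label{T6}
\end{align}

\begin{proof}[Proof of Corollary~\ref{cor}]
Apply (\ref{uniform}) with $K=3$, and add (\ref{T234})--(\ref{T6}) to $S_0=\log N-c/2-\eps/2+\eps^2/12+O(\eps^4)$. This gives (\ref{rect}). Setting $c=1-\eps$ gives (\ref{square}).
\end{proof}

A qubit provides an independent check. For $N=2$ the eigenvalues of $\rho$ are $(1\pm|\Sigma|/M)/2$, where $\Sigma$ is a sum of $M$ independent phase factors. Hence
\[
\log2-\av S=\sum_{k\ge1}\frac{\av{|\Sigma|^{2k}}}{2k(2k-1)M^{2k}} .
\]
The first four moments are $M$, $2M^2-M$, $6M^3-9M^2+4M$ and $24M^4+O(M^3)$. They give $\eps/2+\eps^2/6+7\eps^3/60+9\eps^4/70+O(\eps^5)$. The displayed terms of (\ref{rect}) at $c=\eps$ reproduce all four coefficients. The omitted term of order $M^{-4}$ does not interfere, since it must vanish at $c=0$, where $S=0$.

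\section{Exact series for the mean entropy}

We expand $\Phi$ in the orthogonal polynomials of the Ginibre ensemble and average each of them over the unimodular ensemble. The Laguerre integrals involved are of the kind used in \cite{SR,Sen}. Only hook partitions appear, as they do in the combinatorial treatment of the Haar moments in \cite{vG}.

\subsection{Averages of Laguerre polynomials}

Let $G$ be an $N\times M$ matrix of independent standard complex Gaussians, and let $\ell_k=(-1)^kk!L_k^{(\alpha)}$ be the monic Laguerre polynomials. For a partition $\lambda$ with at most $N$ parts define
\[
\ell_\lambda(Z)=\frac{\det[\ell_{\lambda_i+N-i}(x_k)]}{\det[x_k^{N-i}]} .
\]
These are the multivariate Laguerre polynomials \cite{BF}. The part of top degree is the Schur polynomial $s_\lambda$. The eigenvalue density of $GG^\dagger$ is proportional to $\det[x_k^{N-i}]^2\prod x_k^\alpha e^{-x_k}$, so the $\ell_\lambda(G)$ are orthogonal. Since $\ell_k$ has squared norm $k!(k+\alpha)!$, we also have
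\begin{equation}
\|\ell_\lambda\|^2:=\av{\ell_\lambda(G)^2}\ge(\alpha+1)^{|\lambda|}.
\label{norm}
\end{equation}

\begin{lemma}\label{wick}
For $0\le q\le1$ one has $\av{\ell_\lambda(\sqrt q\,A+\sqrt{1-q}\,G)}=q^{|\lambda|}\,\cE[s_\lambda]$.
\end{lemma}

\begin{proof}
Take a polynomial of degree below $2|\lambda|$ in the entries of $Z$ and $\bar Z$. Its average over left and right unitary rotations is a symmetric polynomial in the $x_i$ of degree below $|\lambda|$. Hence $\ell_\lambda$ is orthogonal, in the Gaussian measure, to every polynomial of lower degree in the entries.

Now replace each factor $Z_{jk}^a\bar Z_{jk}^b$ in $s_\lambda$ by the complex Hermite polynomial \cite{Ito}
\[
H_{a,b}(Z_{jk})=\sum_i(-1)^ii!\binom ai\binom bi Z_{jk}^{a-i}\bar Z_{jk}^{b-i}.
\]
The result has the same orthogonality property and the same top part, so it equals $\ell_\lambda$. The generating function $\sum H_{a,b}(z)s^at^b/(a!\,b!)=e^{sz+t\bar z-st}$ shows that the average of $H_{a,b}(\sqrt qA_{jk}+\sqrt{1-q}\,G_{jk})$ over $G$ is $q^{(a+b)/2}H_{a,b}(A_{jk})$. The average of $H_{a,b}$ over the unit circle is $\delta_{ab}m_a$.
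\end{proof}

\subsection{Expansion of the entropy}

\begin{proof}[Proof of Theorem~\ref{main}\,a)]
Write $L_k=L_k^{(\alpha)}$ and $h_j=(j+\alpha)!/j!$. Differentiate the orthogonality relation in $\alpha$, using $\partial_\alpha L_k=\sum_{j<k}L_j/(k-j)$. This gives
\[
\int_0^\infty L_jL_k\,x^\alpha e^{-x}\log x\,dx=-\frac{h_j}{k-j},\qquad k>j .
\]
For $n\ge2$, the recurrence $xL_j=-(j+1)L_{j+1}+(2j+\alpha+1)L_j-(j+\alpha)L_{j-1}$ then yields
\[
\int_0^\infty L_jL_{j+n}\,x^{\alpha+1}e^{-x}\log x\,dx=h_j\Big[\frac{j+\alpha+1}{n(n-1)}-\frac j{n(n+1)}\Big].
\]
So the coefficient of $\ell_{j+n}$ in the $L^2$ expansion of $(x\log x)\ell_j$ is $(-1)^n\gamma_n(j)$, where
\begin{equation}
\gamma_n(j)=\frac2{n(n^2-1)}\frac{(j+\alpha+1)!}{(j+\alpha+n)!}+\frac{\alpha+1}{n(n+1)}\frac{(j+\alpha)!}{(j+\alpha+n)!}.
\label{gamma}
\end{equation}

Multiplying $\det[\ell_{N-i}(x_k)]$ by $\Phi=\sum_kx_k\log x_k$ amounts to multiplying one row at a time by $x\log x$. In the row $\ell_j$, with $j=N-1-b$, only $\ell_j$ itself and the $\ell_{j+n}$ with $j+n\ge N$ survive. Moving the new row to the top gives the sign $(-1)^b$. Thus $\Phi=\sum_{n\ge0}\Phi_n$ in the Gaussian $L^2$ space, where $\Phi_0=\av{\Phi(G)}$, the term $\Phi_1$ is a multiple of $\tr ZZ^\dagger-NM$, and
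\begin{equation}
\Phi_n=\sum_{b=0}^{\min(n,N)-1}(-1)^{n+b}\gamma_n(N-1-b)\,\ell_{(n-b,1^b)},\qquad n\ge2 .
\label{Phin}
\end{equation}

The generating function of hook Schur polynomials is \cite{Mac}
\[
\prod_i\frac{1-\sigma x_i}{1-x_i}=1+(1-\sigma)\sum_{n>b\ge0}(-\sigma)^bs_{(n-b,1^b)} .
\]
Comparison with (\ref{unr}) at $y=1-\sigma$ gives $\sum_b(-\sigma)^bs_{(n-b,1^b)}=\sum_r(1-\sigma)^{r-1}u_{n,r}$. Replace $\sigma^b$ on both sides by $\gamma_n(N-1-b)$. Then $1-\sigma$ becomes the backward difference $\nabla$. From $\nabla[J!/(J+d)!]=-d\,(J-1)!/(J+d)!$ we obtain $\nabla^{r-1}\gamma_n(N-1)=(-1)^{r-1}w_{n,r}$. Lemma~\ref{wick} now gives
\begin{equation}
\av{\Phi_n(A)}=-NM\,T_n .
\label{PhiT}
\end{equation}
The term $\Phi_1$ has mean zero. The constant term is
\begin{equation}
\av{\Phi(G)}=NM\Big[\psi_0(M+1)+\frac{N-1}{2M}\Big],
\label{gauss}
\end{equation}
which is the known Gaussian form of (\ref{page}) and is also recovered in Sec.~V.

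For $q<1$ the law of $\sqrt qA+\sqrt{1-q}\,G$ has a bounded density with respect to the law of $G$. The $L^2$ expansion may therefore be averaged term by term:
\[
\log(NM)-\frac{\av{\Phi(\sqrt qA+\sqrt{1-q}\,G)}}{NM}=S_0+\sum_{n\ge2}q^nT_n .
\]
As $q\to1$, the left side tends to $\av S$ by dominated convergence. In Appendix~\ref{appA} we show that $T_n=O(n^{-3/2})$ for fixed $N,M$. Hence the series converges absolutely, and the right side tends to that of (\ref{series}).
\end{proof}

\section{An integral representation of the mean entropy}

To control (\ref{series}) when $N$ grows with $M$ we use a second exact formula. Divided differences and spherical averages occur in the theory of subentropy \cite{JRW}, and entropy was studied as a function of the elementary symmetric polynomials in \cite{JM}. Here we combine these tools in a form that can be averaged over independent rows.

Let $W$ be Hermitian of order $M$, with eigenvalues $x_i$. Let $z$ be a uniformly distributed unit vector in $\mathbb C^M$, so that the numbers $p_l=|z_l|^2$ are uniform on the simplex. The Hermite--Genocchi formula for divided differences reads
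\begin{equation}
f[x_1,\dots,x_M]=\frac{\av{f^{(M-1)}(z^\dagger Wz)}_z}{(M-1)!}.
\label{HG}
\end{equation}
We write $e_b(W)$ for the elementary symmetric polynomials of the eigenvalues, $\bar e_b=e_b/\binom Mb$, and $H_n=\sum_{i\le n}1/i$.

\begin{lemma}\label{det}
For nonzero $W\ge0$ and $y=z^\dagger Wz$,
\begin{equation}
\frac1M\tr W\log W=\bar e_1(W)\big(\av{\log y}_z+H_{M-1}\big)-\sum_{b=2}^{{\rm rank}\,W}\frac{\bar e_b(W)}{b-1}\av{y^{1-b}}_z .
\label{detid}
\end{equation}
\end{lemma}

\begin{proof}
Suppose first that the $x_i$ are positive and distinct, and put $g(x)=\prod(x-x_i)$. The polynomial $xg'-Mg=\sum_{b\ge1}(-1)^{b-1}b\,e_bx^{M-b}$ takes the value $x_ig'(x_i)$ at $x_i$. Hence $\tr W\log W$ is the divided difference of $(xg'-Mg)\log x$.

The derivative of order $M-1$ of $x^{M-b}\log x$ is $(M-1)!(\log x+H_{M-1})$ for $b=1$. For $b\ge2$ it is $(-1)^b(M-b)!(b-2)!\,x^{1-b}$. So (\ref{HG}) gives (\ref{detid}), and by continuity it holds for all $W>0$.

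If $W$ has rank $d<M$, apply the identity to $W+\delta\mathbb I$ and let $\delta\to0$. For $b>d$ we have $e_b=O(\delta^{b-d})$. The function $\delta^{b-d}(y+\delta)^{1-b}$ tends to zero and is bounded by $y^{1-d}$. This bound is integrable, since $y$ dominates a multiple of a ${\rm Beta}(d,M-d)$ variable. Dominated convergence completes the proof.
\end{proof}

\subsection{Matrices with independent rows}

Let $a\in\mathbb C^M$ be a nonzero random vector with $\av{\|a\|^2}=M$ and finite fourth moment. For $0\le\tau<1$ put $t=\tau/(1-\tau)$ and $\zeta=z^\dagger a$, and define
\begin{align}
\chi&=(1+t)\av{e^{-t|\zeta|^2}}_a,\qquad
R=\frac{\av{aa^\dagger e^{-t|\zeta|^2}}_a}{\av{e^{-t|\zeta|^2}}_a},\label{chiR}\\
Q&=\sum_{b=1}^N\binom{N-1}{b-1}\tau^{b-1}(1-\tau)^{N-b}\,\bar e_b(R).\label{Q}
\end{align}

\begin{proposition}\label{integral}
If the $N\le M$ rows of $Z$ are independent copies of $a^T$, then
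\begin{equation}
\frac{\av{\Phi(Z)}}{NM}=\psi_0(M)+\int_0^1\frac{1-F(\tau)}\tau\,d\tau,\qquad F(\tau)=\av{\chi^NQ}_z .
\label{intrep}
\end{equation}
\end{proposition}

\begin{proof}
The matrix $W=\sum_{j\le N}a_ja_j^\dagger$ has the same nonzero spectrum as $ZZ^\dagger$. For fixed $z$ the weight $e^{-ty}$ factorizes over the rows. Under this weight they remain independent, with second moment matrix $R$. For $b$ such vectors, the mean squared modulus of the minor on an index set $I$ is $b!\det R_{II}$, as one sees by expanding both determinants. The Cauchy--Binet formula therefore gives
\[
\av{\bar e_b(W)e^{-ty}}=\frac{N!}{(N-b)!}\Big(\frac{\chi}{1+t}\Big)^N\bar e_b(R).
\]
Now insert in (\ref{detid}) the integrals
\[
\frac{y^{1-b}}{b-1}=\int_0^\infty\frac{t^{b-1}e^{-ty}}{(b-1)!}\frac{dt}t,\qquad
\log y+H_{M-1}=\psi_0(M)+\int_0^\infty\Big(\frac1{1+t}-e^{-ty}\Big)\frac{dt}t .
\]
The averages may be taken under the integrals. For $b\ge2$ the integrands are nonnegative. For $b=1$ the absolute integral is at most $C+|\log y|$, and $\av{|\log y|}_z\le|\log\tr W|+C_M$. Since $\av{\bar e_1(W)}=N$, we obtain
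\[
\frac{\av{\Phi(Z)}}{NM}=\psi_0(M)+\int_0^\infty\Big[\frac1{1+t}-\sum_{b=1}^N\binom{N-1}{b-1}\frac{t^{b-1}\av{\chi^N\bar e_b(R)}_z}{(1+t)^N}\Big]\frac{dt}t .
\]
The substitution $t=\tau/(1-\tau)$ gives (\ref{intrep}).
\end{proof}

For Gaussian rows $\chi=1$ and $R=\mathbb I-\tau zz^\dagger$. Then $\bar e_b(R)=1-b\tau/M$ and $1-F=\tau[1+(N-1)\tau]/M$, which gives (\ref{gauss}).

\subsection{Unimodular rows}

For the unimodular ensemble we may take $z_l=\sqrt{p_l}$. Then $\zeta$ is a planar random walk with step lengths $\sqrt{p_l}$, whose Fourier transform is Kluyver's product of Bessel functions \cite{Kl}. Put $\phi(y)=J_0(2\sqrt y)$. We use
\begin{equation}
e^{-s|\zeta|^2}=\frac1{\pi s}\int_{\mathbb C}e^{-|w|^2/s}e^{i(\bar w\zeta+w\bar\zeta)}d^2w,\qquad {\rm Re}\,s>0 .
\label{fourier}
\end{equation}
A single phase satisfies $\av{e^{i(\bar wa_l+w\bar a_l)}}=\phi(|w|^2)$ and $\av{a_le^{i(\bar wa_l+w\bar a_l)}}=-iw\phi'(|w|^2)$. Taking $s=t$ and $|w|^2=\tau v$, we find
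\begin{equation}
\chi=\int_0^\infty e^{-(1-\tau)v}\prod_l\phi(\tau vp_l)\,dv .
\label{chi}
\end{equation}
Moreover $R_{ii}=1$, and $R_{ik}=-\tau\sqrt{p_ip_k}\,\kappa_{ik}$ for $i\ne k$, where
\begin{equation}
\kappa_{ik}=\frac1\chi\int_0^\infty v\,e^{-(1-\tau)v}\phi'(\tau vp_i)\phi'(\tau vp_k)\prod_{l\ne i,k}\phi(\tau vp_l)\,dv .
\label{kappa}
\end{equation}

Since $R\ge0$ and $\bar e_1(R)=1$, Maclaurin's inequality gives $(1-\tau)^{N-1}\le Q\le1$. Also $1-t^2\le\chi\le1+t$, because $\av{|\zeta|^2}=1$. Therefore
\begin{equation}
|1-F(\tau)|\le CM\tau\qquad\text{for }\tau\le1/(2M).
\label{smalltau}
\end{equation}

We need some classical bounds on Bessel functions \cite{Sz,Wat}. One has $|\phi'|\le1$ on $[0,\infty)$. One also has $\phi(y)=\prod_j(1-y/y_j)$, with all $y_j>1$ and $\sum1/y_j=1$. Hence $0<\phi(y)\le e^{-y}$ for $0\le y\le1$. For $y\ge1$ the inequality $|J_0(x)|\le\sqrt{2/(\pi x)}$ gives $|\phi(y)|\le(\pi^2y)^{-1/4}$. In both ranges $|\phi(y)|\le(1+4y)^{-1/4}$. So for any index set $I$ and any $\eta\ge\max_lp_l$,
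\begin{equation}
e^{-(1-\tau)v}\prod_{l\in I}|\phi(\tau vp_l)|\le\prod_{l\in I}(1+4vp_l)^{-1/4}\le(1+4\eta v)^{-\sum_{l\in I}p_l/(4\eta)} .
\label{bessel}
\end{equation}
The first step uses $e^{-y}\le(1+4y)^{-1/4}$ and $(1+x)(1+y)\ge1+x+y$. The second uses the concavity of the logarithm.

\section{Expansion to all orders in large dimensions}

In this section $M\to\infty$. Unless $N$ is declared fixed, estimates are uniform in $1\le N\le M$ and $0\le\tau<1$. A quantity is called \emph{negligible} if it is $O(\eps^K)$ for every $K$.

\subsection{Existence of a uniform expansion}

\begin{proposition}\label{exist}
There are polynomials $d_k(c)$ such that, for every $K$,
\[
\av S=\log N+\sum_{k<K}d_k(c)\,\eps^k+O(\eps^K).
\]
\end{proposition}

Put $P_k=\sum_lp_l^k$ and $\xi_k=M^{k-1}P_k$. Call the vector $p$ \emph{typical} if
\[
\max_lp_l\le M^{-3/4}\qquad\text{and}\qquad|\xi_2-2|\le M^{-1/4}.
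\]
The following lemma is proved in Appendix~\ref{appB}.

\begin{lemma}\label{atypical}
The probability that $p$ is not typical is negligible, and so is the contribution of such $p$ to $\av{\chi^N}_z$.
\end{lemma}

\begin{proof}[Proof of Proposition~\ref{exist}]
Call a function of $N,M,\tau,p$ \emph{regular} if, for every $K$, it agrees on typical $p$ up to $O(\eps^K)$ with a fixed polynomial in $\eps,c,\tau$ and finitely many $\xi_k$. Regular functions are bounded by powers of $M$, so their sums and products are regular. If $X$ is regular, $X=O(M^{-1/4})$, and $f$ is analytic at zero, then $f(X)$ is regular by Taylor's theorem. We first show that $\chi^NQ$ is regular.

\emph{Step 1: the factor $\chi^N$.} For typical $p$ we may use (\ref{bessel}) with an arbitrarily small fixed $\eta$. So the range $v>M^{1/8}$ contributes negligibly to the integrals (\ref{chi}) and (\ref{kappa}). In the remaining range $\tau vp_l\le M^{-5/8}$. Write $\log\phi(y)=-y-\sum_{k\ge2}b_ky^k$, where $b_2=1/4$. The integrand of (\ref{chi}) becomes
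\[
e^{-v}\exp\Big(-\sum_{k\ge2}b_k(\tau v)^kP_k\Big),\qquad P_k\le3\eps M^{-3(k-2)/4}.
\]
The second exponent is $O(v^2\eps)=O(M^{-3/4})$. Expand to any prescribed order, and integrate the resulting polynomial against $e^{-v}$ over $(0,\infty)$. This shows that $\chi$ is, to any order, a polynomial in $\tau,P_2,P_3,\dots$, and that
\[
\chi=1-\tfrac12\tau^2P_2+O(M^{-7/4}).
\]
Each monomial in $\chi-1$ contains some $P_k$ with $k\ge2$, and $MP_k=\eps^{k-2}\xi_k$. Hence $M(\chi-1)$ is regular, and so is
\[
N\log\chi=(c+\eps)\,M(\chi-1)\,\frac{\log\chi}{\chi-1}=-c\tau^2+O(M^{-1/4}).
\]
Therefore $e^{c\tau^2}\chi^N$ is regular.

\emph{Step 2: the characteristic polynomial of $R$.} The integrand of (\ref{kappa}) is that of (\ref{chi}) multiplied by $v\,h(\tau vp_i)h(\tau vp_k)$, where $h(y)=-\phi'(y)/\phi(y)=1+O(y)$. The same argument shows that $\kappa_{ik}=1+O(M^{-3/4})$, and that $\kappa_{ik}$ is to any order a fixed polynomial in $\tau,p_i,p_k,P_2,P_3,\dots$. Write $\mathbb I-R=\tau zz^\dagger+E$, so that
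\[
E_{ii}=-\tau p_i,\qquad E_{ik}=\tau\sqrt{p_ip_k}\,(\kappa_{ik}-1)\quad(i\ne k).
\]
Then $\tr E=-\tau$ and $\tr E^2=O(\eps)$. The quantities $\tr E^j$ and $z^\dagger E^jz$ are regular. Indeed, the square roots in them occur in pairs, so after the polynomials are inserted every free index sums to a power sum. Now
\[
D(\beta):=\det[\mathbb I+\beta(R-\mathbb I)]
=e^{\beta\tau}\exp\Big(-\sum_{j\ge2}\frac{\beta^j}j\tr E^j\Big)\Big(1-\beta\tau\sum_{j\ge0}\beta^jz^\dagger E^jz\Big).
\]
For $|\beta|\le2$ the $j$th term of either sum is at most $(C\eps)^{j/2}$ in modulus. Thus, uniformly on this disc and to any order, $D(\beta)$ is a finite combination of the functions $\beta^je^{\beta\tau}$ with regular coefficients.

\emph{Step 3: the factor $Q$.} Write $x^{\underline r}=x(x-1)\cdots(x-r+1)$. We have $\bar e_b(R)=\sum_{r\le M}e_r(R-\mathbb I)\,b^{\underline r}/M^{\underline r}$. Summing over $b$ in (\ref{Q}) gives $Q=\cL D$, where $\cL$ sends $f=\sum f_r\beta^r$ to $\sum_{r\le M}\omega_rf_r$, with
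\begin{equation}
\omega_r=\frac{\tau^r\prod_{i=0}^{r-1}(c-i\eps)+r\eps\,\tau^{r-1}\prod_{i=0}^{r-2}(c-i\eps)}{\prod_{i=0}^{r-1}(1-i\eps)} .
\label{omega}
\end{equation}
As an average of $b^{\underline r}/M^{\underline r}$, the number $\omega_r$ lies in $[0,1]$. With $\|f\|=\max_{|\beta|=2}|f|$ we have $|f_r|\le2^{-r}\|f\|$, and so $|\cL f|\le2\|f\|$.

Regard (\ref{omega}) as a function of complex $\eps$ at fixed $c,\tau\in[0,1]$. For $r\ge1$ it is bounded by an absolute constant on $|\eps|\le1/(2r^2)$. Its Taylor remainder of order $K$ is therefore $O(r^{2K}\eps^K)$ when $r\le M^{1/4}$.

Each Taylor coefficient is a finite sum of terms $\pi(r,\tau)\,r^{\underline j}\,(c\tau)^{r-j}$, with polynomials $\pi$. To see this, recall that the elementary and complete symmetric functions of $0,1,\dots,r-1$ of a given degree are polynomials in $r$. The elementary one of degree $j$ vanishes at $r=0,\dots,j-1$, so it is divisible by $r^{\underline j}$.

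Multiply by $f_r$ and sum over $r$. The range $r>M^{1/4}$ is negligible both for $\omega_r$ and for its Taylor polynomial. We conclude that, up to $O(\eps^K\|f\|)$, the number $\cL f$ is a finite combination of derivatives of $f$ at $\beta=c\tau$, with coefficients polynomial in $\eps,c,\tau$. For $f=\beta^je^{\beta\tau}$ this is $e^{c\tau^2}$ times a polynomial. By Step 2, $e^{-c\tau^2}Q$ is regular. The exponential cancels the one from Step 1, so $\chi^NQ$ is regular.

\emph{Step 4: averaging and integration.} By Lemma~\ref{atypical} and $0\le Q\le1$, the function $F(\tau)$ is to any order the average over all $p$ of a polynomial in $\eps,c,\tau,\xi_k$. Represent $p_l=g_l/\sum_ig_i$ with independent standard exponential variables $g_l$. For $k=k_1+\dots+k_s$,
\[
\av{\xi_{k_1}\cdots\xi_{k_s}}=\frac{M^{k-s}}{M(M+1)\cdots(M+k-1)}\Big\langle\prod_{i=1}^s\sum_lg_l^{k_i}\Big\rangle .
\]
The last average is a polynomial of degree $s$ in $M$, so the expression is analytic in $\eps$ at zero. Hence for every $K$ there is a polynomial $\Pi$ with $F(\tau)=\Pi(\eps,c,\tau)+O(\eps^{K+1})$.

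Use $F(0)=1$, and apply (\ref{smalltau}) on $\tau\le\eps^{K+1}$. This gives
\[
\int_0^1\frac{1-F(\tau)}\tau\,d\tau=\int_0^1\frac{\Pi(\eps,c,0)-\Pi(\eps,c,\tau)}\tau\,d\tau+O(\eps^K).
\]
The last integral is a polynomial in $\eps,c$. By (\ref{Phi}), (\ref{intrep}) and Stirling's series for $\psi_0(M)-\log M$, the difference $\av S-\log N$ is such a polynomial up to $O(\eps^K)$. Its coefficients of $\eps^k$, $k<K$, do not depend on $K$, because the admissible values of $c$ become dense in $[0,1]$.
\end{proof}

\subsection{Identification of the coefficients}

Since the $d_k$ are polynomials, they can be identified in the simpler limit of fixed $N$.

\medskip
\begin{proof}[Proof of Theorem~\ref{main}\,b)]
Fix $N$ and an integer $J\ge2$. Let $f_J$ be the Taylor polynomial of degree $J$ of $x\log x$ at $x=M$. Scaling $x$ by $M$ shows that $|x\log x-f_J(x)|\le C_JM^{-J}|x-M|^{J+1}$ for all $x\ge0$. For $Z=A$ and for $Z=G$, each entry of $ZZ^\dagger-M\mathbb I$ is a sum of $M$ independent, identically distributed centered variables with all moments finite. Hence, with $\Psi=\tr f_J(ZZ^\dagger)$, the $L^2$ norm of $\Phi-\Psi$ is $O(M^{(1-J)/2})$ in both ensembles.

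Put
\[
\Omega=\sum_{|\lambda|\le J}\frac{\cE[s_\lambda]}{\|\ell_\lambda\|^2}\,\ell_\lambda .
\]
A monomial contributing to $\cE[s_\lambda]$ occupies at most $|\lambda|/2$ cells, so $\cE[s_\lambda]=O(M^{|\lambda|/2})$. By (\ref{norm}), the Gaussian norm of $\Omega$ stays bounded. Since $\Psi$ is a combination of the $\ell_\lambda$ with $|\lambda|\le J$, Lemma~\ref{wick} gives $\av{\Psi(A)}=\av{\Omega(G)\Psi(G)}$. Likewise $\av{\Omega(G)\Phi(G)}=\sum_{n\le J}\av{\Phi_n(A)}$. The Cauchy--Schwarz inequality and (\ref{PhiT}) now give, for fixed $N$,
\begin{equation}
\av S=S_0+\sum_{n=2}^JT_n+O(M^{-(J+1)/2}).
\label{fixedN}
\end{equation}

By Lemma~\ref{order}, expanding $S_0-\log N+\sum_nT_n$ in $\eps$ at fixed $c$ defines a formal series $\sum_k\tilde d_k(c)\eps^k$ with polynomial coefficients. Substitute $c=\nu\eps$, with $\nu=N-1$ fixed. By (\ref{fixedN}) and Proposition~\ref{exist}, the series with coefficients $\tilde d_k$ and $d_k$ become asymptotic expansions of the same function of $\eps$. Comparing the coefficients of $\eps^m$ gives
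\[
\sum_{j=0}^m\nu^j\,[c^j]\big(d_{m-j}-\tilde d_{m-j}\big)=0 ,
\]
where $[c^j]$ extracts a coefficient. This holds for every integer $\nu\ge0$, so $d_k=\tilde d_k$ for all $k$. By Lemma~\ref{order}, the terms with $n>2K$ do not affect $\tilde d_0,\dots,\tilde d_K$. Hence (\ref{uniform}) follows from Proposition~\ref{exist} for large $M$. The finitely many remaining pairs $N,M$ are absorbed in $C_K$.
\end{proof}

\section{Concluding remarks}

We have expressed the mean entanglement of random diagonal gates in two exact forms, the series (\ref{series}) and the integral (\ref{intrep}). The series also gives every order of the expansion in $1/M$ by a finite count. The coefficients are polynomials in $c$ with rational coefficients. No fractional powers or further logarithms arise at $N=M$, although the spectrum then touches the singularity of $x\log x$.

The formula (\ref{lpz}) is correct through the order $1/N$. Its leading error, $1/(60N^2)$, is below $2\times10^{-4}$ at $N=10$, which helps to explain the numerical agreement reported in \cite{LPZ}. Our constants $C_K$ are not explicit, so we have not decided whether (\ref{lpz}) fails for each individual $N\ge3$.

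Finally, comparison of (\ref{rect}) with (\ref{page}) gives
\[
\av S-\av S_{\rm Haar}=\frac{N-1}{M}\Big(\frac1{2N}-\frac1{6M}\Big)+O(M^{-2}).
\]
The main term is at least $1/(6M)$ for $2\le N\le M$. Thus the excess of entanglement over Haar random states, observed in \cite{LPZ} for $N=M$, holds for all $2\le N\le M$ once $M$ exceeds an absolute constant.

\appendix

\section{Convergence of the series}\label{appA}

We prove that $T_n=O(n^{-3/2})$. In this appendix constants may depend on $N$ and $M$, and $z$ is a uniform unit vector in $\mathbb C^N$.

\begin{lemma}\label{decay}
For $0\le i\le N$, the entire function $\Theta_i(t)=\av{e_i(AA^\dagger)\,e^{-t\|A^\dagger z\|^2}}_{A,z}$ satisfies $|\Theta_i(t)|\le C(1+|t|)^{3/2-N}$ for ${\rm Re}\,t\ge-1$.
\end{lemma}

\begin{proof}
We may take $z_l=\sqrt{p_l}$. Expand $e_i(AA^\dagger)$ in monomials. For fixed $p$, the average over $A$ is then a finite sum of products over the $M$ columns. Each factor has the form $\av{u(a)e^{-t|\zeta|^2}}$, where $u$ is a monomial in the phases of a column $a$, and $\zeta=\sum_{l\le N}\sqrt{p_l}\,a_l$. Every factor is bounded, which settles the case $N=1$.

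For $N=2$ put $\varrho=2\sqrt{p_1p_2}\le1$. A factor either vanishes or equals $\pm e^{-t}I_m(\varrho t)$, with a modified Bessel function $I_m$. It is therefore $O(|\varrho t|^{-1/2})$. Since $\varrho^{-1/2}$ is integrable, applying this bound to one column suffices.

For $N\ge3$ put $s=t+2$, so that ${\rm Re}(1/s)\ge|s|^{-2}$. Apply (\ref{fourier}) to $e^{-s|\zeta|^2}$, and expand $u(a)e^{2|\zeta|^2}$ in a Fourier series in the phases. Its coefficients decay faster than any power, uniformly in $p$. Van der Corput's lemma gives $|J_m(x)|\le C(1+|m|)(1+x^2)^{-1/4}$. So each factor is at most
\[
\frac C{|s|}\int_0^\infty e^{-v/|s|^2}\prod_{l=1}^N(1+vp_l)^{-1/4}dv=:\frac{C}{|s|}V(p).
\]
The largest $p_l$ is at least $1/N$. For the others use $(1+vp_l)^{-N/4}\le(vp_l)^{-3/4}$. This gives
\[
\prod_l(1+vp_l)^{-N/4}\le Cv^{-N+3/4}\prod_lp_l^{-3/4},
\]
and the last product is integrable on the simplex. By Minkowski's inequality,
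\[
\av{V^N}^{1/N}\le C\int_0^\infty e^{-v/|s|^2}v^{-1+3/(4N)}dv\le C'|s|^{3/(2N)} .
\]
Applying this estimate to $N$ of the columns proves the lemma.
\end{proof}

Fix $b$, and put $j=N-1-b$ and $k=j+n$. For a function $f$, expand its interpolating polynomial at $x_1,\dots,x_N$ in $\ell_0,\dots,\ell_{N-1}$, and let $\Lambda f$ be the coefficient of $\ell_j$. By Cramer's rule, $\ell_{(n-b,1^b)}=\pm\Lambda\ell_k$.

With $g(x)=\prod_{i\le N}(x-x_i)$, the interpolating polynomial is the divided difference, in the variable $x'$, of $f(x')[g(x)-g(x')]/(x-x')$. So $\Lambda f$ is a fixed linear combination of the quantities $e_i\cdot(x^df)[x_1,\dots,x_N]$. By (\ref{HG}) in dimension $N$, the average $\av{\Lambda e^{-tx}}$ is a combination of derivatives of $t^{N-1}\Theta_i(t)$. Lemma~\ref{decay} and Cauchy's estimate bound it by $C(1+|t|)^{1/2}$ for ${\rm Re}\,t\ge-1/2$.

The map $t=\tau/(1-\tau)$ sends the unit disc into this half-plane. The Laguerre generating function thus gives
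\[
\sum_k\tau^k\av{\Lambda L_k}=(1-\tau)^{-\alpha-1}\av{\Lambda e^{-tx}}=O(|1-\tau|^{-\alpha-3/2}),\qquad|\tau|<1 .
\]
Integration over $|\tau|=1-1/k$ yields $\av{\Lambda L_k}=O(k^{\alpha+1/2})$. Hence $|\av{\ell_{(n-b,1^b)}(A)}|\le C(k+\alpha)!\,k^{1/2}$. By (\ref{gamma}), $\gamma_n(j)\le Cn^{-2}/(k+\alpha)!$. The bound $T_n=O(n^{-3/2})$ follows from (\ref{Phin}) and (\ref{PhiT}).

\section{Atypical probability vectors}\label{appB}

\begin{proof}[Proof of Lemma~\ref{atypical}]
A union bound gives ${\rm Prob}(\max p_l>\eta)\le M(1-\eta)^{M-1}$. In terms of the exponential variables $g_l$, the number $\xi_2$ is the empirical second moment divided by the squared empirical mean. The central moments of order $2j$ of these two averages are $O(M^{-j})$. Markov's inequality now gives the first assertion.

Let $\eta=M^{-1/4}$, and suppose that $\max p_l\le\eta$. Use $\phi(y)\le e^{-y}$ in (\ref{chi}) for $v\le1/\eta$, and (\ref{bessel}) for larger $v$. This gives
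\[
\chi\le1+\frac{5^{1-1/(4\eta)}}{1-4\eta}.
\]
So $\chi^N\le2$ for large $M$, and atypical vectors of this kind contribute negligibly.

It remains to treat the event $\mathcal B=\{\max p_l>M^{-1/4}\}$, whose probability is at most $\exp(-M^{3/4}/2)$ for large $M$. By (\ref{bessel}),
\[
\chi\le Y:=\int_0^\infty\prod_l(1+4vp_l)^{-1/4}dv .
\]
Since $Y\ge1$, we have $\chi^N\le Y^M$. We shall bound a slightly higher moment of $Y$.

Let $k=\lceil\sqrt M\rceil$, with $M$ so large that $6\le k\le M/20$. Almost surely all $p_l$ are positive. By continuity we can then choose $\delta>0$ such that the numbers $p_l'=\min(p_l,\delta)$ sum to $\theta:=k\delta\le1$. At most $k$ of the $p_l$ exceed $\delta$, so $\theta$ is at least the sum of the $M-k$ smallest $p_l$.

Concavity gives $\prod(1+4vp_l')\ge(1+4v\delta)^k$. Furthermore,
\[
\prod_l\frac{1+4vp_l}{1+4vp_l'}=\prod_l\Big(1+\frac{4v(p_l-p_l')}{1+4v\delta}\Big)\ge\frac{1+4v(1-\theta)}{1+4v\delta}.
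\]
With $x=\theta v$ we obtain
\[
Y\le\theta^{-3/4}\int_0^\infty(1+4x/k)^{-(k-1)/4}\,[\theta+4x(1-\theta)]^{-1/4}dx .
\]
The first factor in the integrand is $k/(k-5)$ times a probability density bounded by one. The second factor is nonincreasing, so its mean under this density is at most its integral over $[0,1]$. By convexity, that integral is at most $\theta+(1-\theta)\int_0^1(4x)^{-1/4}dx\le1$. Therefore
\[
Y\le\frac k{k-5}\,\theta^{-3/4}.
\]

The sum of any $M-k$ fixed coordinates has the law ${\rm Beta}(M-k,k)$. Its moment of order $-9M/10$ is $\prod_{j=1}^k(M-j)/(M/10-j)\le20^k$. Summing over the choices of coordinates,
\[
\av{Y^{6M/5}}\le\Big(\frac k{k-5}\Big)^{6M/5}\binom Mk20^k\le\exp(C\sqrt M\log M).
\]
H\"older's inequality gives $\av{Y^M1_{\mathcal B}}\le\av{Y^{6M/5}}^{5/6}\,{\rm Prob}(\mathcal B)^{1/6}$, which is negligible.
\end{proof}

\end{document}
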